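\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[fleqn]{amsmath}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\thsym}{\theta_{\mathrm s}}
\newcommand{\bra}[1]{\langle\,#1\,|}
\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\scal}[2]{\langle\,#1\,|\,#2\,\rangle}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

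\begin{center}
\textbf{\Large The open XYZ spin 1/2 chain: a short proof of the\\[2pt]
Slavnov formula for scalar products of separate states}

\vspace{20pt}
Claude. Autonomous unpublished manuscript
\vspace{20pt}
\end{center}

\begin{abstract}
We give a short proof of the determinant formula of Niccoli and Terras for the
scalar product of a separate state with an eigenstate of the open XYZ chain,
when the boundary fields satisfy one constraint. For a chain of $N$ sites, this
scalar product is built from $N$ linear forms, each supported on two points. We
observe that all these forms vanish on the $M$ functions which make up the
columns of the Slavnov matrix. The formula then follows from two evaluations of
one Vandermonde determinant of size $N+M$. The argument is the same for all $N$
and $M$, and involves no residue computation. It also shows that, for generic
boundary parameters on the constraint, the Gaudin determinant of an eigenstate
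of nonzero norm does not vanish.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this article is to give a simpler proof of the main result of
\cite{NicT24}. That result expresses the scalar product of a separate state and
an eigenstate of the open XYZ spin 1/2 chain, with boundary fields related by a
constraint, as a Jacobian of the transfer matrix eigenvalue.

Formulas of this type go back to Slavnov \cite{Sla89}, and their Jacobian form
to Kitanine, Maillet and Terras \cite{KitMT99}. Within the algebraic Bethe
Ansatz, Belliard and Slavnov \cite{BelS19} explained them by a homogeneous
linear system, which comes from the action of the transfer matrix on off-shell
Bethe vectors and fixes the scalar products when its rank is large enough. This
method has been extended to the periodic eight-vertex model \cite{SlaZZ20} and
to the open XXZ chain \cite{BelPS21}. For a four-parameter family of open XYZ
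chains with $N=2M$, determinant formulas for Bethe states were derived in
\cite{YanCFHWYZ11} by means of the $F$-basis.

In the Separation of Variables (SoV) approach, the scalar product is from the
start a determinant of size $N$, the number of sites. The difficulty is to turn
it into a determinant of size $M$, the number of Bethe roots. For the XXX and
XXZ chains this was achieved through successive determinant identities
\cite{KitMNT16,KitMNT17,KitMNT18}. The elliptic case was settled by Niccoli and
Terras \cite{NicT24}, who then used it to compute correlation functions
\cite{NicT25}. Their proof, the only one we know, multiplies the SoV matrix by
an auxiliary matrix depending on an extra parameter, and computes the product
block by block through residues. It treats the cases $2M=N$, $2M>N$ and $2M<N$
separately, the last two requiring additional inhomogeneities or additional
roots.

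We do not transform the SoV matrix at all. We regard the scalar product as the
result of applying $N$ linear forms to a space of elliptic polynomials of
dimension $N+M$, and we exhibit $M$ elements of their common kernel. Up to a
common factor, these are the derivatives of the eigenvalue with respect to the
Bethe roots. Once this is known, the formula takes a few lines of linear
algebra.

Both steps rely on known ideas. The first is a form of the self-adjointness of
the Baxter operator, on which Cavagli\`a, Gromov and Levkovich-Maslyuk founded
the functional SoV method \cite{CavGL19}; see also \cite{GroLRV20}, and
\cite{BarBR26} for the open XXZ chain. There it is applied to pairs of
eigenstates, or to variations of the parameters of the model. We apply it to an
off-shell variation of the Bethe roots. The second step absorbs a product of
polynomials into a larger Vandermonde determinant. This is the device behind
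Christoffel's formula \cite{Sze75} and the computation of averages of
characteristic polynomials in \cite{BreH00}. The fact that the Bethe equations
make the entries of the Slavnov matrix polynomial is also well known, see for
instance \cite{FodW12}. We have not found in the literature the derivation of
the Slavnov formula which results from combining these ideas.

Section~\ref{sec-model} fixes the notation and defines the separate states.
Section~\ref{sec-results} states the formula, together with a complement on its
denominator. The proofs are in section~\ref{sec-proofs}. They use the
definitions of \cite{NicT24}, but none of its lemmas.

\section{The open XYZ chain in the SoV framework}
\label{sec-model}

\subsection{Elliptic polynomials}

Let $\Im\omega>0$ and $\Lambda=\pi\mathbb Z+\pi\omega\mathbb Z$. The function
$\theta(\lambda)=\theta_1(\lambda|\omega)$ is odd and entire, its zeros are the
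points of $\Lambda$ and are simple, and
\begin{equation}\label{quasi}
  \theta(\lambda+\pi)=-\theta(\lambda),\qquad
  \theta(\lambda+\pi\omega)=\chi(\lambda)\,\theta(\lambda),\qquad
  \chi(\lambda)=-e^{-2i\lambda-i\pi\omega}.
\end{equation}
We put
\begin{equation}
  \thsym(\lambda,\mu)=\theta(\lambda-\mu)\,\theta(\lambda+\mu),\qquad
  V(z_1,\ldots,z_L)=\prod_{i<j}\thsym(z_j,z_i).
\end{equation}
A meromorphic function $F$ is said to be of \emph{level} $n$ if $F/\theta^{2n}$
is $\Lambda$-periodic. Levels add under multiplication and are unchanged by
$\lambda\to-\lambda$. We denote by $\cE_n$ the space of even entire functions of
level $n$, which are the even elliptic polynomials of order $2n$ of
\cite{NicT24}. For example $\thsym(\lambda,\mu)\in\cE_1$ and
$\thsym(2\lambda,\eta)\in\cE_4$, as functions of $\lambda$. We need two
elementary facts.

\medskip\noindent
\textbf{Parity.} \emph{An even function of level $n$ has no simple pole on
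$\frac12\Lambda$. An odd entire function of level $n$ vanishes on
$\frac12\Lambda$.} Indeed, an even (odd) elliptic function is even (odd) about
each point of $\frac12\Lambda$, and the order of $\theta^{2n}$ at such a point
is even.

\medskip\noindent
\textbf{Vandermonde.} \emph{For any $\phi_1,\ldots,\phi_L\in\cE_{L-1}$ there is
a constant $C$ such that}
\begin{equation}\label{vdm}
  \det_{1\le i,k\le L}\big[\phi_k(z_i)\big]=C\,V(z_1,\ldots,z_L)
  \qquad\text{\emph{for all }} z_1,\ldots,z_L,
\end{equation}
\emph{and $C=1$ for a suitable choice of the $\phi_k$.} Indeed,
$\thsym(\lambda,\mu)=\theta^2(\lambda)\theta^2(\mu)\,(x(\lambda)-x(\mu))$, where
$x$ is a constant multiple of the Weierstrass function $\wp$, and an even
elliptic function with poles only on $\Lambda$ is a polynomial in $\wp$
\cite[Chapters XX and XXI]{WhiW27}. Hence the functions $\theta^{2L-2}x^{k-1}$,
$1\le k\le L$, form a basis of $\cE_{L-1}$. For this basis, \eqref{vdm} is the
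usual Vandermonde formula, with $C=1$.

\subsection{Separate states}

The open XYZ chain on $N$ sites depends on $\omega$, on a crossing parameter
$\eta$, on inhomogeneities $\bxi=(\xi_1,\ldots,\xi_N)$, and on six boundary
parameters $\alpha_i^\pm\notin\Lambda$, $i=1,2,3$. We fix once and for all six
signs $\epsilon_i^\pm$, and write $\beta_1,\ldots,\beta_6$ for the numbers
$\epsilon_i^\pm\alpha_i^\pm$. The subscript $\boldsymbol\varepsilon$ of
\cite{NicT24} is accordingly omitted. Let
\begin{equation}
  \sfa(\lambda)=\prod_{k=1}^6
  \frac{\theta(\lambda-\frac\eta2-\beta_k)}{\theta(-\beta_k)},
  \qquad
  \xi_n^{(h)}=\xi_n+\frac\eta2-h\eta\quad (h=0,1),
\end{equation}
and $\bxi^{(\bh)}=(\xi_1^{(h_1)},\ldots,\xi_N^{(h_N)})$ for $\bh\in\{0,1\}^N$.
As required by the SoV construction, we assume that
\begin{equation}\label{cond-xi}
  \text{the $4N$ numbers $\pm\xi_n^{(h)}$ are distinct modulo $\Lambda$},
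  \qquad \sfa(\tfrac\eta2-\xi_n)\neq0 .
\end{equation}
In particular $\theta(\eta)$, $\theta(\eta\pm2\xi_n)$, $V(\bxi)$,
$V(\bxi^{(\bh)})$ and $\thsym(\xi_n\pm\eta,\xi_m)$ for $m\ne n$ are nonzero.

The SoV bases \cite{MaiN19,NicT24} of the space of states and of its dual are
normalised by
\begin{equation}
  \scal{\bh}{\mathbf k}=\delta_{\bh,\mathbf k}\,
  \frac{\mathcal N_0}{V(\bxi^{(\bh)})\,V(\bxi)},
\end{equation}
with a nonzero constant $\mathcal N_0$. The separate states attached to two
functions $P$ and $Q$ are by definition
\begin{align}
  &\ket{Q}=\sum_{\bh}\prod_{n=1}^N Q(\xi_n^{(h_n)})\;
   V(\bxi^{(\bh)})\,\ket{\bh},\\
  &\bra{P}=\frac1{\mathcal N_0}\sum_{\bh}\prod_{n=1}^N
   \Big[(-g_n)^{h_n}P(\xi_n^{(h_n)})\Big]\,V(\bxi^{(\mathbf 1-\bh)})\,\bra{\bh},
   \qquad g_n=\frac{\sfa(\frac\eta2+\xi_n)}{\sfa(\frac\eta2-\xi_n)} .
\end{align}
Their scalar product is therefore the finite sum
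\begin{equation}\label{SP-sum}
  \scal PQ=\scal QP=\frac1{V(\bxi)}\sum_{\bh}\prod_{n=1}^N
  \Big[(-g_n)^{h_n}(PQ)(\xi_n^{(h_n)})\Big]\,V(\bxi^{(\mathbf 1-\bh)}).
\end{equation}

\subsection{The constraint and the Bethe equations}

Let $M\ge1$. From now on, the boundary parameters satisfy the constraint
\begin{equation}\label{constraint}
  \beta_1+\cdots+\beta_6=(N-2M-1)\,\eta,
\end{equation}
and $P,Q\in\cE_M$ are given in terms of their roots $\bp,\bq\in\mathbb C^M$ by
\begin{equation}
  P(\lambda)=\prod_{j=1}^M\thsym(\lambda,p_j),\qquad
  Q(\lambda)=\prod_{j=1}^M\thsym(\lambda,q_j).
\end{equation}
The Baxter operator $\cD$ is defined by
\begin{align}
  &(\cD R)(\lambda)=\bA(\lambda)\,R(\lambda-\eta)+\bA(-\lambda)\,R(\lambda+\eta),\\
  &\bA(\lambda)=\frac{\theta(2\lambda+\eta)}{\theta(2\lambda)}\,B(\lambda),\qquad
   B(\lambda)=\sfa(\lambda)\prod_{n=1}^N\thsym(\lambda+\tfrac\eta2,\xi_n).
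   \label{def-A}
\end{align}
Here $\bA$ is the function $\bA_{\boldsymbol\varepsilon}$ of \cite{NicT24}. For
arbitrary $\bq$ we set $\tau_Q=(\cD Q)/Q$. The Bethe equations are
\begin{equation}\label{Bethe}
  (\cD Q)(q_j)=0,\qquad 1\le j\le M.
\end{equation}
With the abbreviation
\begin{equation}
  \widehat V(\bp)=V(\bp)\prod_{j=1}^M\thsym(2p_j,\eta),
\end{equation}
we call a solution of \eqref{Bethe} \emph{admissible} if $\theta(2q_j)\neq0$ for
all $j$ and $\widehat V(\bq)\neq0$. The zeros of $Q$ are then simple, and none
of them is a zero of $\thsym(2\lambda,\eta)$.

In the setting of \cite[section 3]{NicT24}, the states $\ket Q$ and $\bra Q$
attached to such a solution are eigenstates of the transfer matrix, with
eigenvalue $\tau_Q$. This gives the formula below its physical meaning, but the
proof does not use it: the formula is an identity for the sum \eqref{SP-sum}.

\section{Scalar products of separate states: results}
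\label{sec-results}

The Slavnov matrix is the $M\times M$ matrix
\begin{equation}\label{def-S}
  \big[\cS_Q(\bp,\bq)\big]_{i,j}=Q(p_i)\,\frac{\partial\tau_Q(p_i)}{\partial q_j},
\end{equation}
where the Bethe equations are imposed after differentiation. We shall see that
its entries are entire functions of $\bp$, so that the Gaudin matrix
$\cS_Q(\bq,\bq)$ is well defined. To write them out, let $\psi=\theta'/\theta$
and
\begin{equation}
  t(\lambda)=\psi(\lambda-\tfrac\eta2)-\psi(\lambda+\tfrac\eta2),\qquad
  K(\lambda)=\psi(\lambda-\eta)-\psi(\lambda+\eta).
\end{equation}

\begin{theorem}[{\cite[Theorem 4.1]{NicT24}}]\label{th-main}
Assume \eqref{cond-xi} and \eqref{constraint}, and let $\bq$ be an admissible
solution of the Bethe equations. Then, for every $\bp\in\mathbb C^M$,
\begin{equation}\label{main-cross}
  \scal PQ\;\widehat V(\bp)\,\det\cS_Q(\bq,\bq)
  =\scal QQ\;\widehat V(\bq)\,\det\cS_Q(\bp,\bq).
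\end{equation}
Thus, whenever the denominators are nonzero,
\begin{equation}\label{main-ratio}
  \frac{\scal PQ}{\scal QQ}=\frac{\scal QP}{\scal QQ}
  =\frac{V(\bq)}{V(\bp)}\prod_{j=1}^M\frac{\thsym(2q_j,\eta)}{\thsym(2p_j,\eta)}\;
   \frac{\det\cS_Q(\bp,\bq)}{\det\cS_Q(\bq,\bq)} .
\end{equation}
The entries of the two matrices are
\begin{align}
  \big[\cS_Q(\bp,\bq)\big]_{i,j}
  &=\bA(p_i)\,Q(p_i-\eta)\big[t(p_i+q_j-\tfrac\eta2)-t(p_i-q_j-\tfrac\eta2)\big]
  \nonumber\\
  &\quad-\bA(-p_i)\,Q(p_i+\eta)\big[t(p_i+q_j+\tfrac\eta2)-t(p_i-q_j+\tfrac\eta2)\big],
  \label{S-explicit}\\
  \big[\cS_Q(\bq,\bq)\big]_{i,j}
  &=\bA(-q_i)\,Q(q_i+\eta)\bigg[-\delta_{i,j}\,\frac{\partial}{\partial\mu}
   \log\frac{\bA(\mu)\,Q(\mu-\eta)}{\bA(-\mu)\,Q(\mu+\eta)}\bigg|_{\mu=q_i}
  \nonumber\\
  &\hspace{4.5cm}+K(q_i-q_j)-K(q_i+q_j)\bigg],
  \label{G-explicit}
\end{align}
the last expression being meaningful when $\bA(-q_i)\,Q(q_i+\eta)\ne0$.
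\end{theorem}

\begin{rem}
Admissibility is implicit in the statement of \cite{NicT24}, and is no loss of
generality. If $\theta(2q_j)=0$, the Bethe equations involve $\bA$ at a zero of
its denominator. If $\widehat V(\bq)=0$, the right-hand side of
\eqref{main-ratio} is zero or undefined, whereas the left-hand side equals $1$
at $\bp=\bq$. The values of \eqref{main-ratio} at points where
$\widehat V(\bp)=0$ are obtained by continuity.
\end{rem}

The next statement is not needed for Theorem~\ref{th-main}. It shows that, for
generic parameters on the constraint, the right-hand side of \eqref{main-ratio}
makes sense as soon as the left-hand side does.

\begin{prop}\label{prop-nondeg}
Under the hypotheses of Theorem~\ref{th-main}, suppose that no positive multiple
of $\eta$ lies in $\Lambda$, and that there is an index $k$ such that
$\beta_k+\beta_l\notin\mathbb Z\eta+\Lambda$ for all $1\le l\le6$. If
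$\scal QQ\ne0$, then $\det\cS_Q(\bq,\bq)\neq0$.
\end{prop}

\section{Scalar products of separate states: proofs}
\label{sec-proofs}

\subsection{The scalar product in terms of $N$ linear forms}

For $1\le n\le N$, define the linear form
\begin{equation}\label{def-ell}
  \ell_n(F)=(QF)(\xi_n^{(0)})-\frac{c_n^+}{c_n^-}\,(QF)(\xi_n^{(1)}),
  \qquad
  c_n^\pm=\sfa(\tfrac\eta2\pm\xi_n)\prod_{m\neq n}\thsym(\xi_n\pm\eta,\xi_m).
\end{equation}
For a function of $\by=(y_1,\ldots,y_N)$, let $\cL$ be the operation of applying
$\ell_n$ in the variable $y_n$, for every $n$.

\begin{lemma}\label{lem-forms}
There is a constant $\kappa\neq0$ such that, for every $P$,
\begin{equation}\label{SP-forms}
  \cL\Big[V(\by)\prod_{n=1}^NP(y_n)\Big]=\kappa\,\scal PQ .
\end{equation}
\end{lemma}

\begin{proof}
When $h_n$ changes from $0$ to $1$, the ratio
$V(\bxi^{(\mathbf 1-\bh)})/V(\bxi^{(\bh)})$ is multiplied by
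\begin{equation*}
  r_n=\prod_{m\neq n}
  \frac{\thsym(\xi_n^{(0)},\xi_m^{(0)})\,\thsym(\xi_n^{(0)},\xi_m^{(1)})}
       {\thsym(\xi_n^{(1)},\xi_m^{(0)})\,\thsym(\xi_n^{(1)},\xi_m^{(1)})}
  =\prod_{m\neq n}\frac{\thsym(\xi_n+\eta,\xi_m)}{\thsym(\xi_n-\eta,\xi_m)},
\end{equation*}
whatever the other $h_m$ are. For the second equality, note that
$\thsym(\lambda,\xi_m^{(0)})\,\thsym(\lambda,\xi_m^{(1)})$ and
$\thsym(\lambda+\frac\eta2,\xi_m)\,\thsym(\lambda-\frac\eta2,\xi_m)$ consist of
the same four factors. Hence $V(\bxi^{(\mathbf 1-\bh)})$ equals
$V(\bxi^{(\bh)})\prod_nr_n^{h_n}$ times a nonzero constant independent of $\bh$.
Substituting this into \eqref{SP-sum} and using $g_nr_n=c_n^+/c_n^-$ gives
\eqref{SP-forms}.
\end{proof}

\subsection{The common kernel of the linear forms}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem-kernel}
Let $\bq$ be an admissible solution of the Bethe equations. For every
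$R\in\cE_M$, the function
\begin{equation}\label{def-f}
  f_R(\lambda)=\frac{(\cD R)(\lambda)-\tau_Q(\lambda)\,R(\lambda)}{\thsym(2\lambda,\eta)}
\end{equation}
belongs to $\cE_{N+M-1}$, and $\ell_n(f_R)=0$ for $1\le n\le N$.
\end{lemma}

\begin{proof}
By \eqref{quasi}, the product $\bA(\lambda)R(\lambda-\eta)$ is $\pi$-periodic.
Under $\lambda\to\lambda+\pi\omega$, it is multiplied by
$\chi(\lambda)^{2(N+M+3)}$ times
\begin{equation*}
  \exp 2i\Big[-2\eta+\big(3\eta+{\textstyle\sum_k}\beta_k\big)-N\eta+2M\eta\Big].
\end{equation*}
The four terms come respectively from $\theta(2\lambda+\eta)/\theta(2\lambda)$,
from $\sfa$, from the product over $n$ in \eqref{def-A}, and from $R$. They add
up to zero by \eqref{constraint}. So $\cD R$ is even and of level $N+M+3$. Its
only possible poles are simple poles on $\frac12\Lambda$, which parity excludes.
Thus $\cD R\in\cE_{N+M+3}$. Taking $R=Q$, the Bethe equations show that
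$\tau_Q\in\cE_{N+3}$. Consequently $f_R$ is even, of level $N+M-1$, and regular
away from the zeros of $\thsym(2\lambda,\eta)$.

The discrete Wronskian
\begin{equation*}
  w(\lambda)=Q(\lambda+\tfrac\eta2)\,R(\lambda-\tfrac\eta2)
            -Q(\lambda-\tfrac\eta2)\,R(\lambda+\tfrac\eta2)
\end{equation*}
is odd, entire and of level $2M$. By parity,
$u(\lambda)=w(\lambda)/\theta(2\lambda)$ is an even entire function. From the
definition of $\cD$,
\begin{equation*}
  (Q\,\cD R-R\,\cD Q)(\lambda)
  =\bA(\lambda)\,w(\lambda-\tfrac\eta2)-\bA(-\lambda)\,w(\lambda+\tfrac\eta2).
\end{equation*}
By \eqref{def-A}, both terms on the right contain the factor
$\thsym(2\lambda,\eta)/\theta(2\lambda)$. Dividing by it, we get
\begin{equation}\label{Green}
  \theta(2\lambda)\,Q(\lambda)\,f_R(\lambda)
  =B(\lambda)\,u(\lambda-\tfrac\eta2)-B(-\lambda)\,u(\lambda+\tfrac\eta2).
\end{equation}
The right-hand side is entire, and $\theta(2\lambda)Q(\lambda)$ does not vanish
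at the zeros of $\thsym(2\lambda,\eta)$. Hence $f_R$ is regular there too, and
$f_R\in\cE_{N+M-1}$.

Finally, take $\lambda=\frac\eta2\pm\xi_n$ in \eqref{Green}. At this point
$B(-\lambda)=0$ and $B(\lambda)=\theta(\eta)\,\theta(2\lambda)\,c_n^\pm$, with
$\theta(2\lambda)\ne0$. As $Qf_R$ and $u$ are even, we find
\begin{equation*}
  (Qf_R)(\xi_n^{(0)})=c_n^+\,\theta(\eta)\,u(\xi_n),\qquad
  (Qf_R)(\xi_n^{(1)})=c_n^-\,\theta(\eta)\,u(\xi_n),
\end{equation*}
so that $\ell_n(f_R)=0$.
\end{proof}

We apply the lemma to $R_j=\partial Q/\partial q_j\in\cE_M$, and write
$f_j=f_{R_j}$. Differentiating $\tau_Q\,Q=\cD Q$ with respect to $q_j$ gives
$Q\,\partial\tau_Q/\partial q_j=\cD R_j-\tau_QR_j$, that is,
\begin{equation}\label{S-f}
  \big[\cS_Q(\bp,\bq)\big]_{i,j}=(\cD R_j-\tau_QR_j)(p_i)
  =\thsym(2p_i,\eta)\,f_j(p_i).
\end{equation}

\subsection{Proof of Theorem~\ref{th-main}: the determinant identity}

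Choose $\Theta_1,\ldots,\Theta_N\in\cE_{N-1}$ with
$\det[\Theta_k(y_n)]=V(\by)$. The $N+M$ functions
$f_1,\ldots,f_M,Q\Theta_1,\ldots,Q\Theta_N$ belong to $\cE_{N+M-1}$. By
\eqref{vdm}, there is a constant $C$ such that, for all $\bp$ and $\by$,
\begin{equation}\label{big-det}
  \det\begin{pmatrix}
    f_j(p_i) & (Q\Theta_k)(p_i)\\[2pt]
    f_j(y_n) & (Q\Theta_k)(y_n)
  \end{pmatrix}
  =C\,V(\bp,\by)=C\,V(\bp)\,V(\by)\prod_{n=1}^NP(y_n),
\end{equation}
where $1\le i,j\le M$ and $1\le k,n\le N$. We use this identity twice.

First set $\bp=\bq$. The upper right block vanishes, and the lower right block
has determinant $V(\by)\prod_nQ(y_n)$. Cancelling this factor, we obtain
\begin{equation}\label{first}
  \det[f_j(q_i)]=C\,V(\bq).
\end{equation}

Next keep $\bp$ arbitrary and apply $\cL$ to \eqref{big-det}. By
multilinearity, this amounts to applying $\ell_n$ to the row which contains
$y_n$. This time the lower left block vanishes, by Lemma~\ref{lem-kernel}. The
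lower right block has determinant $\cL[V(\by)\prod_nQ(y_n)]$. Using
Lemma~\ref{lem-forms} on both sides and cancelling $\kappa$, we obtain
\begin{equation}\label{second}
  \det[f_j(p_i)]\;\scal QQ=C\,V(\bp)\,\scal PQ .
\end{equation}

Multiply \eqref{second} by $V(\bq)$ and use \eqref{first}:
\begin{equation}\label{main-f}
  \scal PQ\;V(\bp)\,\det[f_j(q_i)]=\scal QQ\;V(\bq)\,\det[f_j(p_i)].
\end{equation}
After multiplication by $\prod_i\thsym(2p_i,\eta)\,\thsym(2q_i,\eta)$, this is
\eqref{main-cross}, in view of \eqref{S-f}. Formula \eqref{main-ratio} follows,
since $\scal PQ=\scal QP$.

\subsection{Proof of Theorem~\ref{th-main}: the matrix elements}

It remains to write out \eqref{S-f}. Put
$X_\pm(\lambda)=\bA(\pm\lambda)\,Q(\lambda\mp\eta)$, so that $\cD Q=X_++X_-$,
and $\rho_j(\lambda)=R_j(\lambda)/Q(\lambda)=\psi(\lambda+q_j)-\psi(\lambda-q_j)$.
Then
\begin{equation*}
  (\cD R_j-\tau_QR_j)(\lambda)
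  =\sum_\pm X_\pm(\lambda)\,\big[\rho_j(\lambda\mp\eta)-\rho_j(\lambda)\big].
\end{equation*}
The bracket equals
$\pm[t(\lambda+q_j\mp\frac\eta2)-t(\lambda-q_j\mp\frac\eta2)]$, which gives
\eqref{S-explicit}.

At $\lambda=q_i$ we have $R_j(q_i)=-\delta_{i,j}\,Q'(q_i)$ and
$\tau_Q(q_i)\,Q'(q_i)=(\cD Q)'(q_i)$. Therefore
\begin{equation}\label{G-general}
  \big[\cS_Q(\bq,\bq)\big]_{i,j}=(\cD R_j)(q_i)+\delta_{i,j}\,(\cD Q)'(q_i).
\end{equation}
By the Bethe equations, $X_+(q_i)=-X_-(q_i)$. When this number is nonzero, the
first term of \eqref{G-general} is
\begin{equation*}
  X_-(q_i)\big[\rho_j(q_i+\eta)-\rho_j(q_i-\eta)\big]
  =X_-(q_i)\big[K(q_i-q_j)-K(q_i+q_j)\big],
\end{equation*}
and the second is $-\delta_{i,j}\,X_-(q_i)\,(\log(X_+/X_-))'(q_i)$. This is
\eqref{G-explicit}, and Theorem~\ref{th-main} is proved.\qed

\subsection{Proof of Proposition~\ref{prop-nondeg}}

Suppose that $\scal QQ\neq0$ and $\det\cS_Q(\bq,\bq)=0$. By \eqref{S-f} and
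\eqref{main-f}, $\det[f_j(p_i)]=0$ for all $\bp$, so the $f_j$ are linearly
dependent. Hence $f_R=0$ for some $R=\sum_j\gamma_jR_j$ with the $\gamma_j$ not
all zero. Since $R(q_i)=-\gamma_iQ'(q_i)$, the elliptic function $R/Q$ has a
pole. As $\eta$ has infinite order modulo $\Lambda$, it cannot be a period of
$R/Q$. The function $u$ attached to $R$ is thus not identically zero, and
\eqref{Green} reads
\begin{equation*}
  \sfa(\lambda)\,u(\lambda-\tfrac\eta2)\prod_{n=1}^N\thsym(\lambda+\tfrac\eta2,\xi_n)
  =\sfa(-\lambda)\,u(\lambda+\tfrac\eta2)\prod_{n=1}^N\thsym(\lambda-\tfrac\eta2,\xi_n).
\end{equation*}
Each factor has finitely many zeros in $\mathbb C/\Lambda$. Count, with
multiplicities, those on the orbit $\frac\eta2+\beta_k+\mathbb Z\eta$. The two
factors $u$ contribute equally, because they differ by a shift by $\eta$, and so
do the two products. The factor $\sfa(\lambda)$ has a zero on this orbit. The
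factor $\sfa(-\lambda)$ has none, since its zeros are the points
$-\frac\eta2-\beta_l$ and $\beta_k+\beta_l\notin\mathbb Z\eta+\Lambda$. This is
a contradiction.\qed

\section{Conclusion}

The Slavnov formula for the open XYZ chain under the constraint comes down to
one fact: the linear forms which define the SoV scalar product annihilate the
functions $Q\,(\partial\tau_Q/\partial q_j)/\thsym(2\lambda,\eta)$. In the
Vandermonde determinant \eqref{big-det}, these forms kill one off-diagonal
block, and the specialisation $\bp=\bq$ kills the other.

The role of each hypothesis is then visible. The constraint gives these
functions the right quasi-periodicity, and the Bethe equations make them entire.
The relative size of $N$ and $M$ plays no role. Moreover, Theorem~\ref{th-main}
does not require $\eta$ to be generic, and the boundary parameters enter its
proof only through the function $\sfa$ and the sum rule \eqref{constraint}.

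\end{document}
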